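\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of a spectral extremal theorem on\\ non-bipartite triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhai and Shu [Discrete Math. 345 (2022)] found the largest spectral radius of a non-bipartite triangle-free graph with an odd number $m$ of edges, and asked what happens for even $m$. Li, Feng and Peng [Electron. J. Combin. 31 (2024)] answered this for $m\ge 4.7\times 10^5$: the extremal graph is one of three graphs, according to the residue of $m$ modulo $3$. Their proof excludes sixteen induced subgraphs by means of numerically computed spectra. We give a short, self-contained proof that works for every even $m\ge 2504$. It uses only the eigenvalue equations of one nonnegative eigenvector and one $0$--$1$ test vector. No forbidden induced subgraph, characteristic polynomial or edge-moving operation is needed.
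\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and have no isolated vertices. The \emph{spectral radius} $\lambda(G)$ of a graph $G$ is the largest eigenvalue of its adjacency matrix $A(G)$. The number of edges is denoted by $m$.

\subsection{Triangle-free graphs of given size}

Nosal \cite{Nosal} proved that $\lambda(G)\le\sqrt m$ for every triangle-free graph $G$, and Nikiforov \cite{Niki} showed that only complete bipartite graphs attain this bound. For non-bipartite triangle-free graphs, Lin, Ning and Wu \cite{LNW} lowered the bound to $\sqrt{m-1}$. Zhai and Shu then obtained the exact answer for odd $m$. Write $SK_{a,b}$ for $K_{a,b}$ with one edge subdivided.

\begin{theorem}[Zhai--Shu \cite{ZS}]\label{thm-ZS}
For odd $m\ge5$, the graph $SK_{2,(m-1)/2}$ is the unique graph of maximum spectral radius among non-bipartite triangle-free graphs with $m$ edges.
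\end{theorem}

Li and Peng \cite{LP} reproved this by interlacing. Wang \cite{Wang} listed the non-bipartite triangle-free graphs with $\lambda(G)\ge\sqrt{m-2}$, and Lou, Lu and Huang \cite{LLH} extended Theorem \ref{thm-ZS} to larger odd girth.

\subsection{The even case}

Zhai and Shu \cite[Question 2.1]{ZS} asked for the extremal graphs of even size. These were found by Li, Feng and Peng \cite{LFP}. We describe their three graphs in a uniform way.

\begin{definition}[The extremal graphs]\label{def}
Let $1\le i<k$ and $s\ge1$. Take a copy of $K_{k,s}$, let $K$ be its part of size $k$, and fix $v\in K$. Add two new vertices $w,z$ and the edges $vw,wz$, and join $z$ to $i$ vertices of $K\setminus\{v\}$. The resulting graph $B(k,i,s)$ is triangle-free, contains $C_5$, and has $ks+i+2$ edges. When the last parameter is an integer, put
\[
Y_m=B\bigl(3,1,\tfrac{m-3}{3}\bigr),\qquad T_m=B\bigl(3,2,\tfrac{m-4}{3}\bigr).
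\]
For even $m$, let $L_m$ be $B(2,1,\frac{m-4}{2})=SK_{2,(m-2)/2}$ with a pendant edge added at the vertex of $K\setminus\{v\}$.
\end{definition}

The following is the main theorem of \cite{LFP}, where it is proved for $m\ge4.7\times10^5$.

\begin{theorem}[Main result]\label{thm-main}
Let $m\ge2504$ be even, and let $G$ be a non-bipartite triangle-free graph with $m$ edges.\\
(a) If $m\equiv0\pmod 3$, then $\lambda(G)\le\lambda(Y_m)$, with equality exactly when $G=Y_m$.\\
(b) If $m\equiv1\pmod 3$, then $\lambda(G)\le\lambda(T_m)$, with equality exactly when $G=T_m$.\\
(c) If $m\equiv2\pmod 3$, then $\lambda(G)\le\lambda(L_m)$, with equality exactly when $G=L_m$.
\end{theorem}

The only earlier proof we know of is that of \cite{LFP}. It combines the Zhai--Shu bound, Cauchy interlacing and a spectral triangle count to exclude sixteen induced subgraphs. It then analyses the graph around a $5$-cycle, moves edges, and compares the characteristic polynomials of the surviving candidates. Our proof uses none of these steps. The only facts we assume are the Perron--Frobenius theorem and Rayleigh's principle.

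Our starting point, identity \eqref{eq-id} below, comes from counting walks of length two from a vertex of largest Perron entry. This is a standard device, used for odd $m$ in \cite{ZS,LLH}, and Lou, Lu and Huang \cite{LLH} suggested that their method should extend to even $m$ with additional analysis. What makes our proof short is Lemma \ref{lem-key}, which replaces the structural analysis by one inequality for a sum of the form $\sum d(k-d)$. A sum of the same form is used by Wang and Shu \cite[Lemma 3.11]{WS} to compare large $C_\ell$-free graphs, once stability has fixed their structure up to a bounded number of vertices. Here no stability theorem is needed, and $k$ is not assumed to be bounded.

\medskip
\noindent{\bf Outline of the paper.}
Section \ref{sec2} gives lower bounds for the three graphs. Section \ref{sec3} proves the key inequality, and Section \ref{sec4} deduces Theorem \ref{thm-main}. Section \ref{sec5} records a by-product and shows that some lower bound on $m$ is necessary.

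\medskip
\noindent{\bf Notations.}
The neighborhood of a vertex $y$ is $N(y)$. For a vertex set $X$, we put $d_X(y)=|N(y)\cap X|$ and let $e(X)$ be the number of edges inside $X$.

\section{Preliminaries and outline of the proof}\label{sec2}

\subsection{Lower bounds for the extremal graphs}

\begin{lemma}\label{lem-lower}
Whenever the graphs are defined,
\[
\lambda(L_m)^2\ge m-\tfrac52,\qquad \lambda(Y_m)^2\ge m-\tfrac73,\qquad \lambda(T_m)^2\ge m-\tfrac73 .
\]
\end{lemma}

\begin{proof}
Let $G$ be one of these graphs, with $K,k,s$ as in Definition \ref{def}. Rayleigh's principle for $A(G)^2$ and the indicator vector of $K$ gives $\lambda(G)^2\ge\frac1k\sum_{y\in V(G)}d_K(y)^2$. For $L_m$, $Y_m$ and $T_m$, the right side equals, respectively,
\[
\frac{4s+3}{2}=m-\frac52,\qquad \frac{9s+2}{3}=m-\frac73,\qquad \frac{9s+5}{3}=m-\frac73 . \qedhere
\]
\end{proof}

\subsection{Proof overview}

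By Lemma \ref{lem-lower}, an extremal graph has $m-\lambda^2\le\frac52$. We write $m-\lambda^2$ as a sum of nonnegative terms and use this expression three times. First, deleting one vertex of degree two leaves a bipartite graph. Second, the Perron vector is almost constant on one side $K$ of that graph. Third, a vertex on the other side with $d$ neighbors in $K$ adds at least about $d(|K|-d)/|K|$ to $m-\lambda^2$. This forces $|K|\le4$, and parity leaves only $L_m$, $Y_m$ and $T_m$.

\section{Three structural lemmas}\label{sec3}

Throughout this section, $G$ is a non-bipartite triangle-free graph with $m\ge2504$ edges, and $\lambda=\lambda(G)$ satisfies $\lambda^2\ge m-\frac52$. In particular, $\lambda>50$. We do not assume that $m$ is even or that $G$ is connected.

Let $x$ be a nonnegative eigenvector for $\lambda$, scaled so that its largest entry is $x_u=1$. Put $N=N(u)$ and $W=V(G)\setminus N$, so that $u\in W$. Since $N$ is independent,
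\[
\lambda^2=\sum_{c\in N}\lambda x_c=\sum_{y\in W}d_N(y)x_y
\qquad\text{and}\qquad
m=e(W)+\sum_{y\in W}d_N(y).
\]
Subtracting, we obtain
\begin{equation}\label{eq-id}
e(W)+\sum_{y\in W}d_N(y)(1-x_y)=m-\lambda^2\le\frac52,
\end{equation}
where every term on the left is nonnegative.

\begin{lemma}\label{lem-edge}
There is exactly one edge inside $W$. Its ends can be labeled $v,w$ so that $d_N(v)\ge d_N(w)=1$.
\end{lemma}

\begin{proof}
By \eqref{eq-id}, $e(W)\le2$. An odd cycle of $G$ has an even number of edges between $N$ and $W$, and none inside $N$. Hence it has exactly one edge $vw$ inside $W$, and its other edges at $v$ and $w$ lead to $N$. We may thus assume that $d_N(v)\ge d_N(w)\ge1$.

The vertices $v$ and $w$ have no common neighbor, and $d_W(v)+d_W(w)\le3$. Therefore
\[
\lambda(x_v+x_w)\le\sum_{c\in N}x_c+3=\lambda+3,
\]
so $x_v+x_w<1.06$. Now \eqref{eq-id} gives
\[
2.5\ge e(W)+d_N(w)(2-x_v-x_w)>e(W)+0.94\,d_N(w),
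\]
which forces $e(W)=d_N(w)=1$.
\end{proof}

Let $z$ be the neighbor of $w$ in $N$, and put $K=W\setminus\{w\}$ and $k=|K|$. Then $N(w)=\{v,z\}$, and $G-w$ is bipartite with parts $K$ and $N$. The vertex $z$ is adjacent to $u$ but not to $v$, so $k\ge2$ and every vertex of $N$, including $z$, has degree at most $k$. The eigenvalue equations thus give
\begin{equation}\label{eq-small}
x_w\le 2/\lambda<0.04\qquad\text{and}\qquad x_c\le k/\lambda\quad\text{for all }c\in N.
\end{equation}
Moreover, \eqref{eq-id} becomes
\begin{equation}\label{eq-id2}
2-x_w+\sum_{y\in K}d_N(y)(1-x_y)=m-\lambda^2\le\frac52 .
\end{equation}

\begin{lemma}\label{lem-flat}
Every $y\in K$ satisfies $x_y>0.98$ and $d_N(y)>0.98\lambda^2/k$.
\end{lemma}

\begin{proof}
Put $d=d_N(y)$. We have $d\ge1$, by Lemma \ref{lem-edge} if $y=v$, and because $y$ is not isolated otherwise. Since $\lambda x_y\le d+1$, it follows from \eqref{eq-small} and \eqref{eq-id2} that
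\[
0.54>d(1-x_y)\ge\frac{d(49-d)}{50}.
\]
The right side is at least $0.96$ for $1\le d\le48$. Hence $d\ge49$, and $x_y>1-0.54/49>0.988$. By \eqref{eq-small}, we also have $\lambda x_y\le(dk+2)/\lambda$. Thus $dk>0.988\lambda^2-2>0.98\lambda^2$.
\end{proof}

We measure how far $G-w$ is from being complete bipartite by the integer
\[
Q=\sum_{c\in N}d_K(c)\bigl(k-d_K(c)\bigr).
\]
Call $c\in N$ \emph{deficient} if $d_K(c)<k$. A deficient vertex is adjacent to $u$, so it contributes at least $k-1$ to $Q$. As $z$ is deficient, $Q\ge k-1\ge1$.

\begin{lemma}\label{lem-key}
We have
\[
m-\lambda^2>1.93+0.96\,\frac{Q-1}{k}.
\]
\end{lemma}

\begin{proof}
For $y\in K$, subtract the eigenvalue equation at $y$ from the one at $u$. This gives $\lambda(1-x_y)=\sum_{c\in N\setminus N(y)}x_c$, with an extra term $-x_w$ on the right when $y=v$. Sum over $y\in K$ and multiply by $\lambda$ to get
\[
\lambda^2\sum_{y\in K}(1-x_y)=\sum_{c\in N}\bigl(k-d_K(c)\bigr)\lambda x_c-\lambda x_w\ge0.98\,Q-1-\frac{k}{50}.
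\]
Here we used $\lambda x_c\ge0.98\,d_K(c)$, from Lemma \ref{lem-flat}, and $\lambda x_w=x_v+x_z\le1+k/50$, from \eqref{eq-small}. Inserting the degree bound of Lemma \ref{lem-flat} into \eqref{eq-id2}, we conclude that
\[
m-\lambda^2>1.96+\frac{0.98}{k}\Bigl(0.98\,Q-1-\frac{k}{50}\Bigr)
=1.9404-\frac{0.0196}{k}+0.9604\,\frac{Q-1}{k}.
\]
The lemma follows, since $k\ge2$ and $Q\ge1$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
Let $G$ have maximum spectral radius among the finitely many non-bipartite triangle-free graphs with $m$ edges. We must show that $G$ is the graph named in the theorem. By Lemma \ref{lem-lower}, $\lambda^2\ge\lambda(L_m)^2\ge m-\frac52$, so Section \ref{sec3} applies. Lemma \ref{lem-key} gives $(Q-1)/k<0.57/0.96<0.6$. Thus
\[
k-1\le Q<1+0.6k,
\]
and hence $k\le4$. Let $s$ be the number of vertices of $N$ adjacent to all of $K$.

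\medskip
{\bf Case 1.} $k=2$. Then $K=\{u,v\}$, there are exactly $Q\in\{1,2\}$ deficient vertices, and $m=2s+Q+2$. As $m$ is even, $Q=2$. The deficient vertex other than $z$ is adjacent only to $u$, so $G=L_m$. In this case Lemma \ref{lem-key} also gives $\lambda^2<m-2.41<m-\frac73$.

\medskip
{\bf Case 2.} $k\in\{3,4\}$. Since $2(k-1)>1+0.6k$, the only deficient vertex is $z$. Thus $G=B(k,i,s)$ with $i=d_K(z)$, and $Q=i(k-i)$. If $k=4$, then $Q<3.4$ forces $i\in\{1,3\}$, and $m=4s+i+2$ is odd, a contradiction. So $k=3$, and either $G=Y_m$ with $m\equiv0\pmod3$, or $G=T_m$ with $m\equiv1\pmod3$.

\medskip
If $m\equiv2\pmod3$, then Case 2 cannot occur, which proves (c). Otherwise $Y_m$ or $T_m$ exists, so $\lambda^2\ge m-\frac73$ by Lemma \ref{lem-lower} and the maximality of $G$. Then Case 1 cannot occur, which proves (a) and (b).
\end{proof}

\section{Concluding remarks}\label{sec5}

The two cases above use only the bound $\lambda^2\ge m-\frac52$ and the parity of $m$. Dropping the parity assumption adds $k=2$, $Q=1$ and $k=4$, $i\in\{1,3\}$ to the list. Hence, for every $m\ge2504$, a non-bipartite triangle-free graph with $m$ edges and $\lambda(G)\ge\sqrt{m-5/2}$ is one of
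\[
L_m,\quad Y_m,\quad T_m,\quad B\bigl(2,1,\tfrac{m-3}{2}\bigr),\quad B\bigl(4,1,\tfrac{m-3}{4}\bigr),\quad B\bigl(4,3,\tfrac{m-5}{4}\bigr).
\]
Conversely, the test vector of Lemma \ref{lem-lower} gives $\lambda(B(k,i,s))^2\ge ks+(i^2+1)/k$, so each of the six graphs satisfies the bound whenever it exists. For $m\ge2504$, this extends Wang's classification \cite{Wang} from $\sqrt{m-2}$ to $\sqrt{m-5/2}$.

Li, Feng and Peng \cite{LFP} raised the possibility of treating every even $m\ge12$. Such a result must involve further graphs, because part (c) fails for $m=26$. In $SK_{5,5}$, give weight $0.4$ to the subdividing vertex and weight $1$ to the others. Rayleigh's principle yields $\lambda(SK_{5,5})\ge49.6/10.16>4.88$. In $L_{26}$, with $K=\{u,v\}$, give weights $1000,956,249,256$ to $u,v,w,z$, weight $205$ to the pendant vertex, and weight $401$ to the other eleven vertices. This positive vector $p$ satisfies $A(L_{26})p\le4.88\,p$ entrywise, so $\lambda(L_{26})\le4.88<\lambda(SK_{5,5})$. Our threshold $2504$ was chosen only to keep the arithmetic simple.

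\begin{question}
For which even $m$ does the conclusion of Theorem \ref{thm-main} fail, and what are the extremal graphs for those $m$?
\end{question}

\end{document}
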